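\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The complete Birkhoff normal form of the periodic Toda lattice
and its domain of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Birkhoff normal form of the periodic Toda lattice to all orders
and locate its domain of convergence. For every number $N$ of particles, this
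domain contains the polydisc $|I_k|\le \frac{\al}{N}\sin\frac{k\pi}{N}$ and
lies in $\pi^2$ times that polydisc. The factor $\pi^2$ is optimal. On each
coordinate axis we determine the boundary of the domain exactly.
\end{abstract}

\section{Introduction}

Let $N\ge2$ and $\al>0$. The Toda lattice with period $N$ has the Hamiltonian
\[
H=\frac12\sum_{n=1}^N p_n^2+\al^2\sum_{n=1}^N e^{q_n-q_{n+1}},\qquad
q_{N+1}=q_1 .
\]
Henrici and Kappeler \cite{HK1,HK2} constructed global Birkhoff coordinates for
the motion relative to the center of mass. In these coordinates
$H=N\beta^2/2+H_\al(I)$, where $\beta$ is the mean momentum and $H_\al$ is a
real analytic function of the actions $I\in\R_{\ge0}^{N-1}$. The Birkhoff
normal form is the Taylor series $\sum_{d\ge0}H_d$ of $H_\al$ at $I=0$. Here
$H_d$ is homogeneous of degree $d$ in $I$, hence of order $2d$ in the phase
space variables. Throughout, for $n\in\Z$,
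\[
u_n=\frac{n\pi}{N},\qquad s_n=\sin u_n,\qquad D_n=\sin^2\frac{u_n}{2},
\]
and $k,l$ range over $1,\dots,N-1$. The main theorem of \cite{HK3} gives the
normal form up to order four,
\begin{equation}\label{hk}
H_0=N\al^2,\qquad H_1=2\al\sum_k s_kI_k,\qquad H_2=\frac1{4N}\sum_k I_k^2 .
\end{equation}

In this paper we find all remaining terms and determine, up to a factor
independent of $N$, where the series converges. Denote by $\Dom$ its domain of
convergence, i.e.\ the interior of the set of points of $\C^{N-1}$ at which it
converges absolutely.

The boundary of $\Dom$ involves the following variant of the Chebyshev
polynomial. Let $C_k(\mu)=\mu^N+O(\mu^{N-2})$ be the real polynomial whose
critical points $\mu_1\le\dots\le\mu_{N-1}$ are all real and satisfy
\begin{equation}\label{Ck}
C_k(\mu_l)=2(-1)^{N-l}\quad(l\ne k),\qquad C_k(\mu_k)=-2(-1)^{N-k}.
\end{equation}
Thus one critical value of the Chebyshev polynomial has its sign reversed, so
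that $\mu_k$ merges with its neighbors. There is at most one such polynomial,
since a monic real polynomial with real critical points is determined up to
translation by its sequence of critical values \cite{EY}. Our proof shows that
$C_k$ exists, and that for $0<\theta<\pi$ the equation $C_k(\mu)=2\cos\theta$
has exactly one root $\nu_k(\theta)$ in the upper half plane.

\begin{theorem}\label{thmA}
Let $N\ge2$ and $\al>0$.
\begin{itemize}
\item[(i)] $\Dom$ contains the closed polydisc
$\{|I_k|\le \al s_k/N\ \text{for all }k\}$.
\item[(ii)] $\Dom$ meets the $k$-th coordinate axis in the disc $|I_k|<R_k$,
where
\[
R_k=\frac{2\al}{\pi}\int_0^\pi \im\nu_k(\theta)\,d\theta .
\]
In particular $\Dom\subseteq\{|I_k|<R_k\ \text{for all }k\}$.
\item[(iii)] The radii satisfy
\[
\frac{4ND_1\,\al s_k}{1+s_1^2/s_k^2}\ \le\ R_k\ \le\ 4ND_1\,\al s_k
\ <\ \pi^2\,\frac{\al s_k}{N}.
\]
Hence $NR_k/(\al s_k)\to\pi^2$ as $\min(k,N-k)\to\infty$.
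\end{itemize}
\end{theorem}

\begin{remark}
For $N=2$ one has $C_1=\mu^2+2$ and $R_1=8\al/\pi$. For $N=3$ one has
$C_1=\mu^3-2$ and $R_1=\sqrt3\,\al\,\Gamma(5/3)/\Gamma(4/3)^2$. We do not
determine the exact boundary of $\Dom$ away from the axes, and the constant $1$
in (i) is not optimal.
\end{remark}

The coefficients are expressed through two families of numbers. For $0<D\le1$
and $i,j\ge0$ put $\phi_{00}=0$ and otherwise
\begin{equation}\label{phi}
\phi_{ij}(D)=\frac{2\,(i+j-1)!}{D^{i+j}}\sum_{m=0}^{\min(i,j)}
\frac{(4-4D)^m}{(2m)!\,(i-m)!\,(j-m)!}.
\end{equation}
Set
\[
K^{kk}_{ij}=\phi_{ij}(D_{2k}),\qquad
K^{kl}_{ij}=\phi_{ij}(D_{k+l})-\phi_{ij}(D_{k-l})\quad(k\ne l).
\]
For positive integers $i_1,\dots,i_n$ with sum $m$ put
\begin{equation}\label{tutte}
c(i_1,\dots,i_n)=\frac{(m-1)!}{(m-n+2)!}\prod_{a=1}^n
\frac{(2i_a)!}{i_a!\,(i_a-1)!},
\end{equation}
and let $c(0)=1$.

A \emph{decorated tree} $\tau$ is a tree on the vertex set $\{1,\dots,r\}$,
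$r\ge2$, with a color $k_v\in\{1,\dots,N-1\}$ at each vertex $v$ and a
nonnegative integer label on each half-edge. The label $0$ may occur only at
leaves, and not on both halves of an edge. If the labels at $v$ are
$i_1,\dots,i_n$, let $c_v=c(i_1,\dots,i_n)$ and $p_v=i_1+\dots+i_n-n+2$. If the
halves of an edge $e$ have labels $i,j$ and are attached to vertices of colors
$k,l$ respectively, let $w_e=K^{kl}_{ij}/(2s_k^is_l^j)$. Write $|\tau|$ for the
sum of all labels.

\begin{theorem}\label{thmB}
For all $N\ge2$, $\al>0$ and $d\ge3$, the term $H_d$ is the finite sum
\[
H_d=\frac{d-2}{2N}\Big(\frac{-1}{16N\al}\Big)^{d-2}
\sum_{|\tau|=d-2}\frac1{r!}\prod_v c_v\,I_{k_v}^{p_v}\prod_e w_e .
\]
In particular,
\begin{equation}\label{H3}
H_3=-\frac1{32N^2\al}\Bigg(\sum_k\frac{I_k^3}{s_k^3}
-4\sum_{k\ne l}\frac{s_l\,I_k^2I_l}{(\cos u_k-\cos u_l)^2}\Bigg).
\end{equation}
\end{theorem}

The proof of Theorem \ref{thmA} also bounds the remainder at every order. The
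case $n=2$ below makes the error term in \cite{HK3} explicit in $N$.

\begin{cor}\label{corC}
If $0\le\vartheta\le1$ and $|I_k|\le\vartheta\al s_k/N$ for all $k$, then for
every $n\ge1$
\[
\sum_{d>n}|H_d(I)|\le \vartheta^{\,n+1}\,\frac{\al^2}{N^2}.
\]
\end{cor}

\emph{Related work:} In \cite{HK4}, Henrici and Kappeler used (\ref{hk}) to
prove that $H_\al$ is strictly convex in the open quadrant. The closest result
on convergence that we know is due to Bambusi and Maspero \cite{BM}. For
$\al=1$ they show that the Birkhoff map is analytic on a complex ball of radius
of order $N^{-2}$ in a rescaled energy norm, and that this scale is optimal for
their estimates of the map. This gives convergence of the normal form for
$\sum s_k|I_k|\le \mathrm{const}\cdot N^{-3}$. The polydisc in
Theorem \ref{thmA}(i) contains the set $\sum s_k|I_k|\le\al s_1^2/N$, which has
that size, and it also contains points with $H_1=\al^2$. It therefore reaches
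energies larger by a factor of order $N^3$, and by (iii) each of its radii is
optimal up to the factor $\pi^2$. Our statement concerns the Hamiltonian only,
not the Birkhoff map.

The same series occurs in $SU(N)$ Seiberg--Witten theory, where the equilibrium
is the multi-monopole point studied by Douglas and Shenker \cite{DS}. D'Hoker
and Phong \cite{DP} expanded the periods there in the coefficients of the
spectral polynomial and computed the first terms of the dual prepotential. Low
order terms such as (\ref{H3}) are known in that language, and we do not claim
them as new. Bonelli, Grassi and Tanzini \cite{BGT} proposed a multi-cut matrix
model for the whole expansion, and the idea that planar diagrams govern it
comes from that literature. We derive planar loop equations directly from the
quasimomentum and do not use the matrix model. Degenerations such as
(\ref{Ck}) are known there as Argyres--Douglas points \cite{AD}.

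The main point of our method is the choice of the local variable
$\sin^2(z/2)$ near each slit of the quasimomentum domain. In this variable the
loop equations become Tutte's equations for bipartite maps, with an interaction
whose coefficients have definite signs. The signs give both the estimates
uniform in $N$ and the exact radii.

\section{The quasimomentum}\label{secQ}

Since $H_\al$ does not depend on $\beta$, we take $\beta=0$. Let $b_n=-p_n$ and
$a_n=\al e^{(q_n-q_{n+1})/2}$. Let $\Delta(\la)$ be the discriminant, i.e.\ the
trace of the monodromy matrix, of the equation
$a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1}=\la y_n$. As $\sum b_n=0$ and
$H=\frac12\sum b_n^2+\sum a_n^2$, multiplying the transfer matrices gives
\begin{equation}\label{disc}
\al^N\Delta(\la)=\la^N-H\la^{N-2}+O(\la^{N-3}).
\end{equation}
We use two known facts.

First, the actions are
$I_k=\frac1\pi\int\operatorname{arcosh}|\Delta(\la)/2|\,d\la$, where the
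integral is over the $k$-th spectral gap from the left \cite[Section 3]{HK1}.
As $I\to0$, the polynomial $\Delta$ tends to the discriminant of the
equilibrium, whose gaps are all closed \cite{HK2}.

Second, $\Delta(\la)=2(-1)^N\cos Nu(\la)$, where the quasimomentum $u(\la)$
maps the upper half plane conformally onto the half strip
$\{0<\re u<\pi,\ \im u>0\}$ with vertical slits $u_k+i[0,\eta_k]$ removed. The
$k$-th gap goes to the two sides of the $k$-th slit, and the spectrum goes to
$[0,\pi]$. This is the Marchenko--Ostrovskii map, see \cite{EY,KK}. We have
$\eta_k\to0$ as $I\to0$.

By reflection, the inverse map $\la(u)$ extends to an even, $2\pi$-periodic
holomorphic function on the complement of the slits
$\pm u_k+i[-\eta_k,\eta_k]+2\pi\Z$, and
\begin{equation}\label{curve}
\Delta(\la(u))=2(-1)^N\cos Nu .
\end{equation}
By (\ref{disc}), $\la(u)=-\al e^{-iu}+o(1)$ as $\im u\to+\infty$. The boundary
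values $\la_\pm(y)=\la(u_k+iy\pm0)$ are real and even in $y$, and
$\la_+\ge\la_-$. Moreover
\begin{equation}\label{action}
I_k=\frac N\pi\int_0^{\eta_k}(\la_+-\la_-)\,dy=\frac{N}{2\pi i}\oint\la(u)\,du,
\end{equation}
where the contour encircles the $k$-th slit counterclockwise.

\section{Loop equations}\label{secL}

Write $Y=\sin^2(z/2)$ and $f_j(z)=\cot(z/2)\,Y^{-j}$. Note that
$dY/Y=\cot(z/2)\,dz$.

\begin{lemma}\label{kernel}
Let $\delta\in\R\setminus2\pi\Z$ and $D=\sin^2(\delta/2)$. For $j\ge0$ and
$|Y|<D$,
\begin{equation}\label{ker}
\tan\frac z2\,\big(f_j(\delta-z)-f_j(\delta+z)\big)
=\sum_{i\ge1}i\,\phi_{ij}(D)\,Y^i .
\end{equation}
\end{lemma}

\begin{proof}
For small $Z$ we have $\sum_jZ^jf_j(v)=\partial_v\log(\sin^2(v/2)-Z)$. The
addition formulas give
\[
\Big(\sin^2\frac{\delta+z}2-Z\Big)\Big(\sin^2\frac{\delta-z}2-Z\Big)
=(D-Y-Z)^2-4(1-D)YZ=:\Pi .
\]
Hence the left side of (\ref{ker}) is the coefficient of $Z^j$ in
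$-Y\partial_Y\log\Pi$. Now
\[
-\log\frac{\Pi}{D^2}=-2\log\Big(1-\frac{Y+Z}D\Big)
+\sum_{m\ge1}\frac1m\,\frac{(4-4D)^mY^mZ^m}{(D-Y-Z)^{2m}}
=\sum_{i,j}\phi_{ij}(D)Y^iZ^j .
\]
This proves (\ref{ker}) for small $Y$. Its left side is even and
$2\pi$-periodic in $z$ and has no poles where $|Y|<D$. So it is a holomorphic
function of $Y$ on that disc.
\end{proof}

From (\ref{phi}) we read off that $\phi_{ij}\ge0$, that
$i\phi_{i0}(D)=2D^{-i}$, and that
\begin{equation}\label{mono}
\phi_{ij}(D')\le\frac{D}{D'}\,\phi_{ij}(D)\qquad(0<D\le D'\le1).
\end{equation}
Since $D_{k+l}-D_{k-l}=s_ks_l>0$, it follows that
\begin{equation}\label{signs}
K^{kk}_{ij}\ge0,\qquad K^{kl}_{ij}\le0\quad(k\ne l).
\end{equation}
We rescale the actions by
\[
t_k=-\frac{I_k}{16N\al s_k},
\]
and define the \emph{moments}
\begin{equation}\label{mom}
g_{k,j}=-\frac1{16\al s_k}\,\frac1{2\pi i}\oint\la(u_k+z)\,Y^j\,dz
\qquad(j\ge0),
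\end{equation}
with the contour of (\ref{action}). Collapsing the contour onto the slit and
using $\la_+\ge\la_-$, we obtain
\begin{equation}\label{mombound}
g_{k,0}=t_k,\qquad |g_{k,j}|\le|t_k|\sinh^{2j}(\eta_k/2).
\end{equation}

\begin{prop}\label{loop}
For sufficiently small $I\in\R_{\ge0}^{N-1}$ the moments satisfy
\begin{equation}\label{sys}
\begin{aligned}
&g_{k,0}=t_k,\qquad
g_{k,j+1}=\sum_{a+b=j}g_{k,a}\,g_{k,b}+\sum_{i\ge1}T_{k,i}\,g_{k,i+j},\\
&\text{where}\quad
T_{k,i}=i\sum_l\frac{s_l}{s_k}\sum_{m\ge0}K^{kl}_{im}\,g_{l,m}.
\end{aligned}
\end{equation}
Furthermore, with $w_k=-8\al s_k\sum_jg_{k,j}f_j$,
\begin{align}
\la(u)&=-2\al\cos u+\sum_k\big(w_k(u-u_k)-w_k(u+u_k)\big),\label{dec}\\
H_\al(I)&=N\al^2+2\al\sum_ks_kI_k+64N\al^2\sum_ks_k^2\,g_{k,1}.\label{Hg}
\end{align}
\end{prop}

\begin{proof}
Let $e(z)$ and $o(z)$ be the even and odd parts of $\la(u_k+z)$. As $\la_\pm$
are even, $e$ has the same boundary values on the two sides of the slit, and
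$o$ has opposite ones. Thus $e$ and $o^2$ extend holomorphically across the
slit.

The even function $\tan(z/2)\,o(z)$ is holomorphic in $Y$ on the annulus
$\sinh^2(\eta_k/2)<|Y|<D_1$. A loop around $z=0$ covers a loop around $Y=0$
twice. So by (\ref{mom}) the Laurent expansion reads
\begin{equation}\label{odd}
o(z)=4\al s_k\cot\frac z2\,\big(Y-2G_k(Y)-T_k(Y)\big),\qquad
G_k=\sum_{j\ge0}g_{k,j}Y^{-j},
\end{equation}
with some power series $T_k=\sum_{i\ge1}T_{k,i}Y^i$. Since $o^2$ is holomorphic
at $0$ and $\cot^2(z/2)=(1-Y)/Y$, the series $(Y-2G_k-T_k)^2$ contains only
positive powers of $Y$. The vanishing of its coefficient of $Y^{-j}$ is the
recursion in (\ref{sys}).

By (\ref{odd}), $\la(u_k+z)-w_k(z)$ extends holomorphically across the slit.
The difference of the two sides of (\ref{dec}) is even and $2\pi$-periodic, and
hence extends to an entire function. As $\im z\to+\infty$,
\begin{equation}\label{winf}
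w_k(z)=8i\al s_k\big(g_{k,0}+(2g_{k,0}-4g_{k,1})e^{iz}\big)+O(e^{2iz}).
\end{equation}
So the difference tends to $0$ as $\im u\to\pm\infty$, and (\ref{dec}) follows
from Liouville's theorem.

Next take the odd part of (\ref{dec}) at $u_k$. The cosine contributes
$2\al s_k\sin z=4\al s_k\cot(z/2)\,Y$. By Lemma \ref{kernel}, the odd part of
$w_l(\delta+z)$ is
\[
4\al s_l\cot\frac z2\,\sum_{i,m}i\,\phi_{im}\big(\sin^2(\delta/2)\big)\,
g_{l,m}Y^i .
\]
Inserting $\delta=u_k\mp u_l$ and comparing with (\ref{odd}) gives the formula
for $T_{k,i}$.

Finally, let $E=e^{iu}\to0$. By (\ref{dec}) and (\ref{winf}),
\[
\la=-\frac{\al}{E}\big(1+hE^2+O(E^3)\big),\qquad
h=1-32\sum_ks_k^2(g_{k,0}-2g_{k,1}).
\]
Substituting this in (\ref{disc}) and (\ref{curve}) gives $H=N\al^2h$, which is
(\ref{Hg}).
\end{proof}

\section{Power series solution of the loop equations}\label{secM}

Let us now regard (\ref{sys}) as a system for formal power series in
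$t=(t_k)$ without constant term. The equations for $g_{k,j+1}$ have a quadratic
right side, so the terms of degree $n+1$ are determined by those of degree at
most $n$. Induction on the degree shows that there is a unique solution and
that
\begin{equation}\label{div}
t_k^{\,j+1}\ \text{divides}\ g_{k,j}.
\end{equation}
In particular only finitely many terms of (\ref{sys}) contribute in each
degree.

\begin{lemma}\label{major}
Let $S\subseteq\{1,\dots,N-1\}$, and put $t_l=0$ for $l\notin S$. Suppose that
$\rho,\kappa>0$ satisfy
\begin{equation}\label{kappa}
\sum_{i\ge1}i\,\bar K_{im}\,\rho^{i+m}\le\kappa\quad\text{for all }m\ge0,
\qquad\text{where }
\bar K_{im}=\max_{k\in S}\sum_{l\in S}\frac{s_l}{s_k}|K^{kl}_{im}|.
\end{equation}
Let $q=\sqrt{1+\kappa}$ and $\xi=(1+q)^{-2}$. For a power series
$P=\sum_n P_nt^n$, with multi-indices $n$, put
$|P|=\sum_n|P_n|(\xi\rho)^{|n|}$. Then the formal solution satisfies
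\[
\sum_{j\ge1}\rho^{-j-1}\max_k|g_{k,j}|\le\xi/q .
\]
\end{lemma}

\begin{proof}
Truncate all $g_{k,j}$ at degree $n$. Put $\bar g_j=\max_k|g_{k,j}|$ for the
truncated series and $X_n=\sum_{j\ge1}\rho^{-j-1}\bar g_j$, so that $X_1=0$ and
$\rho^{-1}\bar g_0=\xi$. Multiply the recursion in (\ref{sys}) by $\rho^{-j-2}$
and sum over $j\ge0$. This gives
\begin{align*}
X_{n+1}&\le(\xi+X_n)^2+\sum_{m\ge0}\rho^{-m-1}\bar g_m
\sum_{i\ge1}i\bar K_{im}\rho^{i+m}\sum_{j\ge0}\rho^{-i-j-1}\bar g_{i+j}\\
&\le(\xi+X_n)^2+\kappa\,(\xi+X_n)X_n .
\end{align*}
The last expression increases with $X_n$ and equals $\xi/q$ at $X_n=\xi/q$.
Hence $X_n\le\xi/q$ for all $n$.
\end{proof}

\begin{lemma}\label{three}
For $S=\{1,\dots,N-1\}$ and $\rho=\sin^2\frac\pi{4N}$, condition (\ref{kappa})
holds with $\kappa=3$.
\end{lemma}

\begin{proof}
Fix $i,m$ and write $\phi=\phi_{im}$. We use (\ref{signs}), together with
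$s_{-l}=-s_l$ and $s_0=s_N=0$, to obtain
\begin{align*}
\sum_ls_l|K^{kl}_{im}|
&=\sum_{n=1}^{2N-1}s_{k-n}\,\phi(D_n)+2s_k\phi(D_{2k})\\
&=s_k\Big(\sum_{n=1}^{2N-1}\cos u_n\,\phi(D_n)+2\phi(D_{2k})\Big).
\end{align*}
The second equality comes from the symmetry $n\mapsto2N-n$. We have
$D_{2k}\ge D_2\ge2D_1$. Hence by (\ref{mono}),
$2\phi(D_{2k})\le\phi(D_1)=\frac12(\phi(D_1)+\phi(D_{2N-1}))$, and therefore
\[
\bar K_{im}\le\frac32\sum_{n=1}^{2N-1}\phi_{im}(D_n).
\]
Apply (\ref{ker}) with $z=\pi/2N$, so that $Y=\rho$. Since $u_n+z=u_{n+1}-z$,
the sum over $n$ telescopes:
\[
\sum_{n=1}^{2N-1}\sum_{i\ge1}i\,\phi_{im}(D_n)\rho^i
=\tan\frac z2\,\big(f_m(z)-f_m(2\pi-z)\big)=2\rho^{-m}.\qedhere
\]
\end{proof}

\begin{prop}\label{conv}
Let $\rho=\sin^2\frac\pi{4N}$. The formal solution of (\ref{sys}) converges
absolutely for $|t_k|\le\rho/9$, and on this polydisc the absolute values of
the terms of $g_{k,1}$ sum to at most $\rho^2/18$. For small
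$I\in\R_{\ge0}^{N-1}$ its sum equals the moments (\ref{mom}). Consequently
(\ref{Hg}) is an identity between Taylor series.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{major} with $q=2$ and $\xi=1/9$. For
numerical sequences put $\|g\|=\sum_{j\ge0}\rho^{-j-1}\max_k|g_{k,j}|$. System
(\ref{sys}) has the form $g=t+B(g,g)$ with $B$ bilinear. The computation in
Lemma \ref{major} shows that $\|B(g,g')\|\le4\|g\|\,\|g'\|$. Hence there is at
most one solution with $\|g\|<1/8$. For small $t$ the sum of the power series
is such a solution. So are the moments, by Proposition \ref{loop} and
(\ref{mombound}).
\end{proof}

Since $g_{k,1}=t_k^2+O(t^3)$, formula (\ref{Hg}) gives a new proof of
(\ref{hk}).

\section{The coordinate axes}\label{secA}

In this section we fix $k$, write $t=t_k$, and regard $\Dom$ as a set in the
variables $t_l$. Let $e_k$ be the $k$-th unit vector. On the axis $\C e_k$ we
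have $g_{l,j}=0$ for $l\ne k$, and the series $\ga_j(t)=g_{k,j}(te_k)$ satisfy
\begin{equation}\label{axis}
\ga_0=t,\qquad\ga_{j+1}=\sum_{a+b=j}\ga_a\ga_b
+\sum_{i\ge1}\sum_{m\ge0}i\,\phi_{im}(D_{2k})\,\ga_m\ga_{i+j}.
\end{equation}
Thus all their Taylor coefficients are nonnegative. For $t>0$ they take values
in $(0,\infty]$, and $\ga_{a+b+1}\ge\ga_a\ga_b$. By Fekete's lemma,
\[
\sigma(t):=\sup_j\ga_j(t)^{1/(j+1)}=\lim_{j\to\infty}\ga_j(t)^{1/(j+1)} .
\]
The function $\sigma$ is nondecreasing, and it is left continuous by monotone
convergence. By (\ref{div}), $\sigma(\vartheta t)\le\vartheta\sigma(t)$ for
$0<\vartheta\le1$. Define
\[
t_*=\max\{t>0:\ \sigma(t)\le D_1\}.
\]

\begin{lemma}\label{bounds}
The number $t_*$ is well defined, and
$\dfrac{D_1}{4(1+s_1^2/s_k^2)}\le t_*\le\dfrac{D_1}4$.
\end{lemma}

\begin{proof}
Dropping the last sum in (\ref{axis}) leaves the Catalan recursion. Hence
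$\ga_j(t)\ge\frac1{j+1}\binom{2j}{j}t^{j+1}$ and $\sigma(t)\ge4t$, which gives
the upper bound.

For the lower bound take $S=\{k\}$ and $\rho=D_1$ in Lemma \ref{major}. Note
that $D_{2k}=s_k^2\ge s_1^2=D_2$. By (\ref{mono}), and by (\ref{ker}) with
$\delta=u_2$ and $z=u_1$,
\[
\sum_{i\ge1}i\,\phi_{im}(D_{2k})D_1^{i+m}
\le\frac{s_1^2}{s_k^2}\,D_1^m\tan\frac{u_1}2\,\big(f_m(u_1)-f_m(u_3)\big)
\le\frac{2s_1^2}{s_k^2}=:\kappa .
\]
Here we used $|f_m(u_3)|\le f_m(u_1)$. The lemma gives
$\ga_j(\xi D_1)\le D_1^{j+1}$ for all $j$, so $t_*\ge\xi D_1$. Finally
$\xi^{-1}=(1+q)^2\le4+2\kappa$.
\end{proof}

\begin{lemma}\label{nec}
If $t>0$ and $te_k\in\Dom$, then $t<t_*$.
\end{lemma}

\begin{proof}
As $\Dom$ is open, it suffices to show that $\sigma(t)\le D_1$.

Let $N=2$. By (\ref{Hg}), $\ga_1(t)$ is finite. By (\ref{axis}) and
(\ref{phi}),
\[
\ga_1(t)\ge\sum_{i\ge1}i\,\phi_{ii}(1)\,\ga_i(t)^2
=\sum_{i\ge1}\binom{2i}{i}\ga_i(t)^2 .
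\]
Hence $\sigma(t)\le1/2=D_1$.

Let $N\ge3$, and choose $l\in\{1,\dots,N-1\}$ with $|l-k|=1$. Let
$\varepsilon_j(t)$ be the restriction of $-\partial g_{k,j}/\partial t_l$ to
the axis. Then $\varepsilon_0=0$. Differentiating (\ref{sys}) and using
(\ref{div}) and (\ref{signs}), we find
\begin{align*}
\varepsilon_{j+1}={}&2\sum_{a+b=j}\ga_a\varepsilon_b
+\sum_{i,m}i\,\phi_{im}(D_{2k})
(\varepsilon_m\ga_{i+j}+\ga_m\varepsilon_{i+j})\\
&+\frac{2s_l}{s_k}\sum_{i\ge1}\big(D_1^{-i}-D_{k+l}^{-i}\big)\ga_{i+j}.
\end{align*}
As $D_{k+l}>D_1$, induction on the degree shows that all $\varepsilon_j$ have
nonnegative coefficients. It follows that
$\varepsilon_1(t)\ge C\sum_{i\ge1}D_1^{-i}\ga_i(t)$ with some $C>0$. By
(\ref{Hg}) and (\ref{div}), on the axis $\partial H_\al/\partial t_l$ equals a
constant minus $64N\al^2s_k^2\varepsilon_1$. This series converges at
$te_k\in\Dom$. Hence $\ga_i(t)=O(D_1^i)$ and $\sigma(t)\le D_1$.
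\end{proof}

For the converse we have to extend $H_\al$ also in the directions transverse to
the axis. To this end we first continue the discriminant along the axis. Let
$\mathcal P$ be the affine space of complex polynomials
$\al^{-N}\la^N+O(\la^{N-2})$. It has dimension $N-1$.

Assume that $r>0$ and $\sigma(r)<D_1$. For complex $t$ with $|t|\le r$ we have
$|\ga_j(t)|\le\sigma(r)^{j+1}$. Therefore (\ref{dec}), with $g_{k,j}=\ga_j(t)$
and all other moments equal to zero, defines a holomorphic function
$\la(u)=\la(u,t)$ on
\[
\Omega=\Big\{u\in\C:\ \Big|\sin^2\frac{u\pm u_k}2\Big|>\sigma(r)
\ \text{for both signs}\Big\}.
\]
The complement of $\Omega$ consists of disjoint closed ovals around the points
$\pm u_k+2\pi\Z$. In each oval the real part differs from that of the center by
less than $\pi/N$. So $\Omega$ is connected and contains $u_l$ for $l\ne k$.
Put
\[
\la_l=\la(u_l,t)\quad(l\ne k),\qquad\la_k=-\sum_{l\ne k}\la_l .
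\]

\begin{lemma}\label{family}
For $|t|\le r$ there are polynomials $\Delta_t\in\mathcal P$, whose
coefficients are polynomials in finitely many of the $\ga_j(t)$, such that
\begin{equation}\label{ident}
\Delta_t(\la(u))=2(-1)^N\cos Nu\ \text{ on }\Omega,\qquad
\Delta_t'(\la)=N\al^{-N}\prod_{l=1}^{N-1}(\la-\la_l).
\end{equation}
The coefficient of $\la^{N-2}$ in $-\al^N\Delta_t$ is the right side of
(\ref{Hg}). The points $\la_1,\dots,\la_{N-1}$ are distinct, and
$\la'(u_l)\ne0$ for $l\ne k$.
\end{lemma}

\begin{proof}
In the variable $E=e^{iu}$ we have $\la=-\al/E+O(E)$, and each Laurent
coefficient is an affine function of finitely many $\ga_j(t)$. Let $\Delta_t$
be the unique polynomial with $\Delta_t(\la(u))=(-1)^NE^{-N}+O(E)$. It lies in
$\mathcal P$ and depends on the $\ga_j$ as stated. Its coefficient of
$\la^{N-2}$ was computed in the proof of Proposition \ref{loop}.

For small $t<0$, Propositions \ref{loop} and \ref{conv} show that $\Delta_t$ is
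the discriminant of a real state whose only open gap is the $k$-th one, and
that $\la(u)$ is its inverse quasimomentum. The closed gaps $\la_l$, $l\ne k$,
are then critical points, and the sum of all critical points is zero. So
(\ref{ident}) holds for such $t$. All quantities involved are holomorphic for
$|t|<r$ and continuous for $|t|\le r$. Hence (\ref{ident}) holds on the closed
disc.

Differentiating the first identity twice at $u_l$, $l\ne k$, gives
\[
\Delta_t''(\la_l)\,\la'(u_l)^2=-2N^2(-1)^{N-l}\ne0 .
\]
Thus $\la'(u_l)\ne0$ and $\la_l$ is a simple zero of $\Delta_t'$. Therefore all
$N-1$ zeros are distinct.
\end{proof}

\begin{lemma}\label{suff}
If $r>0$ and $\sigma(r)<D_1$, then $re_k\in\Dom$.
\end{lemma}

\begin{proof}
For $l\ne k$ let $\Gamma_l$ be a small circle around $u_l$. Let $\Gamma_k$ be
the loop $|\sin^2((u-u_k)/2)|=\sigma'$ around $u_k$, where
$\sigma(r)<\sigma'<D_1$. By (\ref{ident}), $\Delta_t'(\la(u))$ can vanish only
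where $\sin Nu=0$. So it has no zeros on these contours.

Fix $t$ with $|t|\le r$. For $P\in\mathcal P$ near $\Delta_t$, the equation
$P(\la)=2(-1)^N\cos Nu$ has a unique solution $\la_P(u)$ near $\la(u,t)$ on the
contours. We define a holomorphic map $J=(J_l)$ near $\Delta_t$ by
\[
J_l(P)=\frac N{2\pi i}\oint_{\Gamma_l}\la_P(u)\,du .
\]
The definitions for nearby values of $t$ agree. By (\ref{dec}),
$J(\Delta_t)=I_ke_k$, where $I_k=-16N\al s_kt$.

We claim that the differential $dJ$ at $\Delta_t$ is invertible. For a
polynomial $p$ of degree at most $N-2$,
\[
dJ_l[p]=-\frac N{2\pi i}\oint_{\Gamma_l}\frac{p(\la(u))}{\Delta_t'(\la(u))}\,du.
\]
For $l\ne k$ this equals $-Np(\la_l)/(\Delta_t''(\la_l)\la'(u_l))$. By
Lemma \ref{family}, the common kernel of these $N-2$ functionals is spanned by
$p_0=\prod_{l\ne k}(\la-\la_l)$. Moreover
\[
dJ_k[p_0]=-\al^NA(t),\qquad
A(t)=\frac1{2\pi i}\oint_{\Gamma_k}\frac{du}{\la(u,t)-\la_k}.
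\]
The function $A$ is continuous for $|t|\le r$, and we have to show that it has
no zeros.

For $|t|<r$, differentiate $J(\Delta_t)=I_ke_k$ with respect to $I_k$. The
components $l\ne k$ show that $\partial_{I_k}\Delta_t$ is a multiple of $p_0$.
Comparing the coefficients of $\la^{N-2}$, we get
\[
\partial_{I_k}\Delta_t=-\al^{-N}\omega(t)\,p_0,\qquad
\omega(t)=2\al s_k\big(1-2\ga_1'(t)\big).
\]
The $k$-th component now reads $\omega A=1$. In particular $\omega$ does not
vanish on $[0,r)$, so $\ga_1'<1/2$ there. Since $\ga_1'$ has nonnegative
coefficients, $|\omega|\le4\al s_k$ for $|t|<r$. Hence $|A|\ge1/(4\al s_k)$ on
the closed disc, and the claim follows.

By the inverse function theorem, $J$ has a holomorphic local inverse at each
point $te_k$, $|t|\le r$, taking that point to $\Delta_t$. The inverses at
nearby points agree. By compactness they glue to a holomorphic map $P(I)$ on a
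neighborhood of the closed disc $\{te_k:|t|\le r\}$ in $\C^{N-1}$.

For small $I\in\R_{\ge0}^{N-1}$, the true discriminant $\Delta$ is close to
$\Delta_0$. By (\ref{dec}) and (\ref{mombound}), its inverse quasimomentum is
close to $-2\al\cos u$ on the contours. So (\ref{action}) says that
$J(\Delta)=I$, that is, $\Delta=P(I)$. By (\ref{disc}), the coefficient of
$\la^{N-2}$ in $-\al^NP(I)$ is then a holomorphic extension of $H_\al$. Its
domain contains an open polydisc centered at $0$ whose $k$-th radius exceeds
$r$, and the Taylor series converges absolutely on that polydisc.
\end{proof}

\begin{prop}\label{radius}
The domain $\Dom$ meets the $k$-th axis in the disc $|t|<t_*$, and
\[
16N\al s_k\,t_*=\frac{2\al}\pi\int_0^\pi\im\nu_k(\theta)\,d\theta .
\]
\end{prop}

\begin{proof}
If $0<r<t_*$, then $\sigma(r)\le(r/t_*)D_1<D_1$. So the first assertion follows
from Lemmas \ref{nec} and \ref{suff}. These lemmas also show that
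$\sigma(t_*)=D_1$: otherwise $t_*e_k$ would lie in $\Dom$, which
Lemma \ref{nec} excludes.

Let $0<t<t_*$. Define $\eta\in(0,\pi/N)$ by $\sin^2(\eta/2)=\sigma(t)$, and
apply Lemma \ref{family} with $r=t$. On the interval $[0,t]$ the polynomials
and their critical points are real, and the critical points stay distinct. They
start at $-2\al\cos u_l$, so $\la_1<\dots<\la_{N-1}$. For $l\ne k$ we have
$\Delta_t(\la_l)=2(-1)^{N-l}$.

By Pringsheim's theorem, the series $\sum_j\ga_j(t)Y^{-j}$ is singular at
$Y=\sigma(t)$. The other terms of (\ref{dec}) are regular at $u_k+\eta$, so
$\la(u)$ is singular there. As $u\downarrow u_k+\eta$, the value $\la(u)$ tends
to a root of $\Delta_t(\la)=2(-1)^{N-k}\cos N\eta$. This root is a critical
point, since otherwise $\la(u)$ would extend holomorphically. As
$|\cos N\eta|<1$, it must be $\la_k$. Thus
\begin{equation}\label{crit}
\Delta_t(\la_k)=2(-1)^{N-k}\cos N\eta,
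\end{equation}
and $\la(u)-\la_k\sim C(u-u_k-\eta)^{1/2}$ with a real constant $C\ne0$.

All critical values of $\Delta_t$ lie in $[-2,2]$, while
$2\cos Nu\notin[-2,2]$ for nonreal $u$. Hence $\la(u)$ continues
holomorphically to the upper and the lower half plane. On the segment $u_k+z$,
$-\eta<z<\eta$, it has continuous, complex conjugate boundary values. They are
roots of
\begin{equation}\label{roots}
\Delta_t(\la)=2(-1)^{N-k}\cos Nz .
\end{equation}
Of the $N$ intervals of monotonicity of $\Delta_t$, the two adjacent to $\la_k$
contain no root of (\ref{roots}), by (\ref{crit}). Each of the others contains
one. So (\ref{roots}) has $N-2$ real roots, counted with multiplicity, and one
nonreal pair. By the square root behavior at $u_k+\eta$, the boundary values
form the nonreal pair for $z$ near $\eta$. By continuity they do so for all
$|z|<\eta$. Collapsing $\Gamma_k$ onto the segment gives
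\begin{equation}\label{tint}
16N\al s_k\,t=|J_k(\Delta_t)|
=\frac N\pi\int_{-\eta}^{\eta}|\im\la(u_k+z+i0)|\,dz .
\end{equation}

Now let $t\uparrow t_*$. Then $\eta\to\pi/N$ by the left continuity of
$\sigma$. Also $\ga_j(t)\to\ga_j(t_*)\le D_1^{j+1}$, so $\Delta_t$ converges in
$\mathcal P$. The limit has real critical points, and by (\ref{crit}) its
critical values are those in (\ref{Ck}). Hence $C_k$ exists and the limit is
$C_k(\la/\al)$. For $0<\theta<\pi$ the roots of $C_k(\mu)=2\cos\theta$ are
simple. So exactly $N-2$ of them are real, as for (\ref{roots}), and
$\nu_k(\theta)$ is well defined. Substitute $\theta=Nz$ in (\ref{tint}) and use
bounded convergence. The sign $(-1)^{N-k}$ is removed by
$\theta\mapsto\pi-\theta$, and the stated formula follows.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\rho=\sin^2\frac\pi{4N}$. By Proposition \ref{conv}, the normal form
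converges absolutely for $|I_k|\le\frac{16}9N\rho\,\al s_k$. The quantity
$N^2\rho$ increases with $N$, so
\[
\frac{16}9N^2\rho\ge\frac{16}9\,(2-\sqrt2)>1 .
\]
This proves (i). The first part of (ii) is Proposition \ref{radius}, with
$R_k=16N\al s_kt_*$. The second part follows because $I\in\Dom$ implies
$I_ke_k\in\Dom$. The inequalities in (iii) are Lemma \ref{bounds} together with
$D_1<\pi^2/4N^2$. The limit follows from $4N^2D_1\to\pi^2$ and
$s_1/s_k\le\pi/(2\min(k,N-k))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We use (\ref{Hg}), Proposition \ref{conv}, the identity $\sum_ks_k^2=N/2$ and
the bound $\rho\le\pi^2/16N^2$. On the polydisc of Theorem \ref{thmA}(i) they
give
\[
\sum_{d\ge2}|H_d(I)|\le64N\al^2\cdot\frac N2\cdot\frac{\rho^2}{18}
\le\frac{\pi^4}{144}\,\frac{\al^2}{N^2}<\frac{\al^2}{N^2}.
\]
The claim follows since $H_d$ is homogeneous of degree $d$.
\end{proof}

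\begin{proof}[Proof of Theorem \ref{thmB}]
We use Tutte's slicings formula \cite{Tu}, in the following form (see also
\cite{Be}). The number of planar maps with $n$ numbered faces of degrees
$2i_1,\dots,2i_n$ and a marked corner in each face is $c(i_1,\dots,i_n)$. Such
maps are bipartite and have $i_1+\dots+i_n-n+2$ vertices.

Let $W_j$ be the generating function of rooted bipartite planar maps with root
face of degree $2j$. Each vertex has weight $t$, and each other face of degree
$2i$ has weight $T_i$. In particular $W_0=t$. Deleting the root edge either
splits the map in two or merges the root face with another face. This gives
Tutte's equation
\[
W_{j+1}=\sum_{a+b=j}W_aW_b+\sum_{i\ge1}T_iW_{i+j}.
\]
It is the recursion in (\ref{sys}). For given series $T_{k,i}$ without constant
term, its formal solution is unique. Put $\hat g_{k,j}=s_k^2g_{k,j}$, and let
$c(i_1,\dots,i_n)=0$ if $n\ge2$ and some argument is zero. The slicings formula
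then yields
\begin{align*}
\hat g_{k,j}&=s_k^2\sum_{n\ge0}\frac1{n!}\sum_{i_1,\dots,i_n\ge1}
c(j,i_1,\dots,i_n)\,t_k^{\,j+i_1+\dots+i_n-n+1}
\prod_{a=1}^n\frac{T_{k,i_a}}{2i_a},\\
\frac{T_{k,i}}{2i}&=\sum_{l}\sum_{m\ge0}
\frac{K^{kl}_{im}}{2s_ks_l}\,\hat g_{l,m}.
\end{align*}
Substitute these two equations into each other repeatedly. By the exponential
formula, $\hat g_{k,j}$ becomes a sum over rooted trees on $\{1,\dots,r\}$,
$r\ge1$, with the factor $1/r!$. The vertices are colored and the half-edges
are labeled. The root has color $k$ and carries one additional half-edge with
label $j$. A vertex $v$ contributes $s_{k_v}^2c_vt_{k_v}^{p_v}$, where at the
root the additional label is included. An edge contributes
$K^{kl}_{im}/(2s_ks_l)$, which does not depend on its orientation.

Take $j=1$ and sum over $k$. The trees with one vertex give
$\sum_ks_k^2t_k^2$, which accounts for $H_2$. Every other tree of nonzero
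weight is a decorated tree $\tau$ with a choice of root. By (\ref{tutte}),
\[
c(1,i_1,\dots,i_n)=2(i_1+\dots+i_n)\,c(i_1,\dots,i_n),
\]
and this also holds at a leaf with label $0$. The additional label $1$ does not
change $p_v$. So the sum over the choice of the root multiplies the weight of
$\tau$ by $2|\tau|$. The degree of this weight is
\[
\sum_vp_v=|\tau|-2(r-1)+2r=|\tau|+2 .
\]
Since $r-1\le|\tau|$, there are finitely many trees in each degree.

It remains to insert $t_k=-I_k/(16N\al s_k)$. At a vertex with labels
$i_1,\dots,i_n$, the total exponent of $s_{k_v}$ is
$2-n-p_v=-(i_1+\dots+i_n)$. Distributing these powers over the half-edges
produces the factors $w_e$. By (\ref{Hg}), the prefactor in degree $d$ is
\[
64N\al^2\cdot2(d-2)\Big(\frac{-1}{16N\al}\Big)^d
=\frac{d-2}{2N}\Big(\frac{-1}{16N\al}\Big)^{d-2}.
\]
This proves the formula for $H_d$.

For $d=3$ the tree is a single edge with labels $1$ and $0$. We have
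$\phi_{10}(D)=2/D$ and $D_{k+l}D_{k-l}=(\cos u_k-\cos u_l)^2/4$. Hence
\[
K^{kk}_{10}=\frac2{s_k^2},\qquad
K^{kl}_{10}=-\frac{8s_ks_l}{(\cos u_k-\cos u_l)^2}\quad(k\ne l),
\]
and (\ref{H3}) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} P.~C. Argyres, M.~R. Douglas, \emph{New phenomena in $SU(3)$
supersymmetric gauge theory}, Nucl. Phys. B 448 (1995), 93--126.

\bibitem{BM} D. Bambusi, A. Maspero, \emph{Birkhoff coordinates for the Toda
lattice in the limit of infinitely many particles with an application to FPU},
J. Funct. Anal. 270 (2016); arXiv:1407.4315.

\bibitem{Be} J. Bettinelli, \emph{Slit-slide-sew bijections for bipartite and
quasibipartite plane maps}, arXiv:1811.07845.

\bibitem{BGT} G. Bonelli, A. Grassi, A. Tanzini, \emph{New results in
$\mathcal N=2$ theories from non-perturbative string}, Ann. Henri Poincar\'e 19
(2018); arXiv:1704.01517.

\bibitem{DP} E. D'Hoker, D.~H. Phong, \emph{Strong coupling expansions of
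$SU(N)$ Seiberg--Witten theory}, Phys. Lett. B 397 (1997);
arXiv:hep-th/9701055.

\bibitem{DS} M.~R. Douglas, S.~H. Shenker, \emph{Dynamics of $SU(N)$
supersymmetric gauge theory}, Nucl. Phys. B 447 (1995), 271--296.

\bibitem{EY} A. Eremenko, P. Yuditskii, \emph{Comb functions},
arXiv:1109.1464.

\bibitem{HK1} A. Henrici, T. Kappeler, \emph{Global action-angle variables for
the periodic Toda lattice}, Int. Math. Res. Not. (2008); arXiv:0802.4032.

\bibitem{HK2} A. Henrici, T. Kappeler, \emph{Global Birkhoff coordinates for
the periodic Toda lattice}, Nonlinearity 21 (2008); arXiv:0802.4252.

\bibitem{HK3} A. Henrici, T. Kappeler, \emph{Birkhoff normal form for the
periodic Toda lattice}, arXiv:nlin/0609045.

\bibitem{HK4} A. Henrici, T. Kappeler, \emph{Nekhoroshev theorem for the
periodic Toda lattice}, Chaos 19 (2009); arXiv:0812.4912.

\bibitem{KK} E. Korotyaev, A. Kutsenko, \emph{Marchenko--Ostrovski mappings for
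periodic Jacobi matrices}, arXiv:0710.2833.

\bibitem{Tu} W.~T. Tutte, \emph{A census of slicings}, Canad. J. Math. 14
(1962), 708--722.

\end{thebibliography}

\end{document}
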